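\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf On common horizons in bimetric gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deffayet and Jacobson showed that two regular metrics with a common $t$ or $t$-$\phi$ reflection isometry must share a nonextremal Killing horizon. We show that in bigravity and massive gravity the field equations can take the place of the reflection isometry. They imply an equation for the surface gravity to which a maximum principle applies when the couplings $\beta_1,\beta_2,\beta_3$ are nonnegative. If a common Killing vector generates a horizon of the physical metric with compact sections, this is then a horizon of the second metric too, and the two surface gravities are equal and constant. We prove this when $\beta_3=0$, when the eigenvalues of $\sqrt{g^{-1}f}$ are within a factor of three of each other, when the second metric has constant curvature, and when the solution is axisymmetric. For ghost-free theories with $\beta_3=0$ and positive graviton mass squared the sign condition is sharp, and in vacuum the second metric need not be assumed stationary. We also extend the original theorem to extremal horizons. One consequence is that massive gravity with a flat reference metric and nonnegative couplings has no regular Killing horizon of spherical topology, whether or not it rotates and whether or not the metrics are diagonal.
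\end{abstract}

\section{Introduction}

Theories with a massive graviton, such as ghost-free massive gravity~\cite{dRGT} and bigravity~\cite{HR}, place two Lorentzian metrics $g$ and $f$ on one manifold. A basic question about their black holes is whether a horizon of $g$ must also be a horizon of $f$. The answer fixes the boundary conditions for black hole solutions and decides whether they have a single temperature. When $f$ is flat it decides whether they can exist at all. In this paper we address the question without an ansatz for the metrics.

Deffayet and Jacobson~\cite{DJ} proved, without field equations, that the horizon is shared if the metrics are static, spherical and simultaneously diagonal, or if they have a common $t$-$\phi$ reflection isometry and the surface gravity is nonzero. They also proved that the surface gravities agree if both metrics are regular at the bifurcation surface. The spherical case was treated in Ref.~\cite{BGP} as well, and refined in Ref.~\cite{TKM}. For static spherical solutions the role of the field equations is also understood: either the metrics are simultaneously diagonal, or the ratio of their area radii is a root of a certain quadratic polynomial~\cite{Comelli,Volkov,Rosen1}. Beyond spherical symmetry there are exact rotating solutions~\cite{BF,AHM} and no-go results for Kerr-Schild metrics~\cite{FR}. However, the argument that supplies the $t$-$\phi$ reflection in general relativity does not carry over directly to bigravity~\cite{AHM}. Nor does the usual proof of the zeroth law~\cite{BCH}, since the mass term need not obey an energy condition. We know of no earlier result that forces the horizons to coincide in the absence of spherical symmetry, a common reflection or a common bifurcation surface.

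Our main result, Proposition 4, does this, and establishes the zeroth law at the same time. It is nonperturbative and uses no asymptotic conditions. The closest work in method is that of Ghosh and Sarkar~\cite{GS}, who obtained the zeroth law of quadratic gravity by applying the maximum principle to the null-null field equation. Here the equation comes from the second metric, for which the horizon is not known to be null, and its ellipticity has to be proved. We first derive the general results, and then turn to applications and to examples that show the need for the hypotheses.

\section{General properties of common horizons}

Spacetime is four dimensional, and both metrics are smooth and Lorentzian in a neighborhood of a Killing horizon $H$ of $g$. The horizon is generated by a vector $\chi$ that does not vanish on it. We take $\chi$ to be a Killing vector of both metrics; Proposition 6 shows that this is often automatic. The cross-section $\Sigma$ of $H$ is connected, compact and without boundary. In Gaussian null coordinates, $\chi=\partial_v$, $H$ lies at $r=0$, and
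\begin{equation}\label{gnc}
g=-r\Phi\,dv^2+2\,dv\,dr+2r\,h_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B .
\end{equation}
On $H$ we have $g(\chi,\cdot)=dr$. The surface gravity $\kappa=\Phi/2|_{r=0}$ is a function on $\Sigma$, which we do not assume to be constant or nonzero.

Let $\cM=g^{-1}f$ and $N=f(\chi,\chi)$. We call $H$ a {\it common horizon} if $\chi$ is also $f$-normal to it. This holds exactly when $\chi$ is an eigenvector of $\cM$ everywhere on $H$. The second surface gravity is then defined by $dN=-2\kappa_f\,f(\chi,\cdot)$.

\subsection{Metrics with a common reflection}

A common $t$ or $t$-$\phi$ reflection commutes with $\cM$, which therefore preserves the line or plane spanned by the reflected Killing vectors. This property alone gives the conclusions of Ref.~\cite{DJ}. No bifurcation surface is needed, so extremal horizons are included.

\begin{quote}
{\it Proposition 1}: Suppose that for $r>0$ the map $\cM$ preserves either the line spanned by $\chi$, or the plane spanned by $\chi$ and a smooth vector field $\phi$ that is tangent to $H$ and independent of $\chi$ on a dense subset of $H$. Then $H$ is a common horizon and $\kappa_f=\kappa$.\\

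{\it Proof 1}: In the second case, work near a point of $H$ where $\chi$ and $\phi$ are independent. By continuity the plane is preserved for $r\ge0$, and $\cM\chi=A\chi+B\phi$ with $A,B$ smooth. On $H$ the vector $\cM\phi$ is tangent to $H$, so
$0=g(\chi,\cM\phi)=g(\cM\chi,\phi)=B\,g(\phi,\phi)$.
Hence $B=0$ and $f(\chi,\cdot)=A\,dr$ there. Now $N=A\,g(\chi,\chi)+B\,g(\chi,\phi)$, and both factors in the last term vanish on $H$. Thus $dN=-2\kappa A\,dr=-2\kappa f(\chi,\cdot)$. Both conclusions extend to all of $H$ by continuity. The first case is the same with $B\equiv0$.
\end{quote}

\subsection{The field equations on the horizon}

We now drop the reflection and bring in the dynamics. As is standard~\cite{HK}, we assume that $\cM$ has a principal square root $S$. At each point $S$ is a polynomial in $\cM$, so it is $g$-self-adjoint. Its eigenvalues $\lambda_1,\dots,\lambda_4$ have positive real parts, and since $g$ is Lorentzian at most one pair of them is nonreal. Let $e_n$ be their elementary symmetric polynomials. The Lagrangian for $g$ is $\sqrt{-g}\,(R-2U)$, where the potential $U(e_1,\dots,e_4)$ is any smooth function. We set
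\[
\beta_n=\partial U/\partial e_n\quad(n=1,\dots,4),\qquad \beta_0=U-\sum_{n=1}^4\beta_ne_n .
\]
The ghost-free theories are those with constant $\beta_n$. The field equation is
\begin{equation}\label{geq}
G^\mu{}_\nu=w(S)^\mu{}_\nu+T^\mu{}_\nu,\qquad
w(x)=-\sum_{n=0}^3\beta_n\sum_{k=0}^n e_{n-k}\,(-x)^k .
\end{equation}
We assume that the matter stress tensor is conserved and that $T^\mu{}_\nu\chi^\nu$ is parallel to $\chi^\mu$ on $H$. This is trivially so in vacuum (see also Sec.~\ref{bigr}). In massive gravity $f$ is a fixed Einstein metric, while in bigravity it obeys
\begin{equation}\label{feq}
\alpha^2\det S\;G(f)^\mu{}_\nu=-w(S)^\mu{}_\nu-U\delta^\mu_\nu ,
\end{equation}
with $\alpha$ the ratio of the Planck masses. All that our propositions use is that in both cases
\begin{equation}\label{ricf}
R(f)^\mu{}_\nu=c_1\,\delta^\mu_\nu+c_2\,w(S)^\mu{}_\nu
\end{equation}
for some functions $c_1,c_2$.

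If $(i,j,k,l)$ is a permutation of $(1,2,3,4)$, then $w(\lambda_i)=-\sum_{n=0}^3\beta_ne_n(\lambda_j,\lambda_k,\lambda_l)$. The first and second divided differences of $w$ are therefore
\begin{equation}\label{dd}
w[\lambda_i,\lambda_j]=P(\lambda_k,\lambda_l),\qquad
w[\lambda_i,\lambda_j,\lambda_k]=-(\beta_2+\beta_3\lambda_l),
\end{equation}
where
\begin{equation}
P(x,y)=\beta_1+\beta_2(x+y)+\beta_3xy .
\end{equation}
These are polynomial identities, so they also hold when eigenvalues coincide. We define the scalar
\begin{equation}
\Delta=\prod_{k<l}P(\lambda_k,\lambda_l).
\end{equation}
Where $\Delta=0$ the mass term is degenerate, in the sense that the linearization of $S\mapsto w(S)$ has a kernel.

Every Killing horizon satisfies $R_{vv}=0$ and $R_{vA}=-\partial_A\kappa$ (Sec.~12.5 of Ref.~\cite{Wald}). By (\ref{geq}), the vector $J=w(S)\chi$ therefore obeys
\begin{equation}\label{J}
J^r=0,\qquad J^A=b^A\equiv-D^A\kappa,\qquad \partial_rJ^r=D^2\kappa\qquad\text{on }H,
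\end{equation}
where $D$ is the connection of $\gamma$. The last relation is $\nabla_\mu J^\mu=0$, which holds because $w(S)_{\mu\nu}$ is symmetric and conserved. These relations tie the coincidence of the horizons to the zeroth law, point by point.

\begin{quote}
{\it Proposition 2}: If $\chi$ is an eigenvector of $\cM$ at $p\in H$, then $d\kappa=0$ at $p$. Conversely, suppose that $d\kappa=0$ and $\Delta\ne0$ at $p$. Then at $p$ we have $S\chi=a\chi$, the spectrum of $S$ is $(a,a,u_1,u_2)$ with all entries positive, and
\begin{equation}\label{dN}
f(\chi,\cdot)=a^2dr,\qquad dN=-2\tk\,a^2dr,\qquad
\tk\equiv\kappa-\frac{D^2\kappa}{a\,P(u_1,u_2)} .
\end{equation}
In particular, if $\Delta\neq0$ on $H$, then $H$ is a common horizon if and only if $\kappa$ is constant, and in that case $\kappa_f=\kappa$.\\

{\it Proof 2}: An eigenvector of $\cM$ is an eigenvector of $w(S)$, so the first claim follows from (\ref{J}).

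If $d\kappa=0$ at $p$, then $w(S)\chi=c\chi$ there for some $c$. The lowest degree monic polynomial $\mu$ with $\mu(S)\chi=0$ divides both $w-c$ and the characteristic polynomial of $S$. If its degree exceeded one, $w-c$ would have a factor $(x-\lambda_i)(x-\lambda_j)$ with $i\ne j$. Then $w[\lambda_i,\lambda_j]=0$, contrary to $\Delta\ne0$. Thus $S\chi=a\chi$ and $f(\chi,\cdot)=a^2dr$.

Being self-adjoint, $S$ also preserves $\chi^\perp=T_pH$. In the basis $(\partial_v,\partial_A,\partial_r)$ it is then block upper triangular, with diagonal blocks $a$, $S^A{}_B$, $a$. The middle block is $\gamma$-symmetric, so its eigenvalues $u_1,u_2$ are real.

Extend $a$ to the function $a=S^v{}_v$ near $p$, and write
\begin{equation}\label{z}
z=(S-a)\chi=\sigma\,\partial_r+s^A\partial_A ,
\end{equation}
so that $z=0$ at $p$. Then
\begin{equation}\label{JN}
J=w(a)\chi+w[a,S]\,z,\qquad N=a^2g(\chi,\chi)+2a\,g(\chi,z)+g(z,z).
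\end{equation}
At $p$ the triangular form gives $dJ^r=w[a,a]\,d\sigma=P(u_1,u_2)\,d\sigma$, while (\ref{J}) gives $dJ^r=D^2\kappa\,dr$. Substituting in $dN=-2\kappa a^2dr+2a\,d\sigma$ yields (\ref{dN}).
\end{quote}

It remains to show that $\kappa$ is constant, and for this we use the equation for $f$. At a point $p$ as in Proposition 2, choose the $x^A$ so that $\gamma_{AB}=\delta_{AB}$ and $S^A{}_B={\rm diag}(u_1,u_2)$. With the notation $1'=2$, $2'=1$, define
\begin{gather}
P_0=P(u_1,u_2),\qquad P_A=P(a,u_{A'}),\qquad K_{AB}=-\partial_A\partial_B\kappa,\nonumber\\
L_A=\frac{a+u_A}{P_A},\qquad
Q_A=\frac1{P_A^2}\left(1+\frac{2a(\beta_2+\beta_3u_{A'})}{P_0}\right),\label{LQ}
\end{gather}
all evaluated at $p$. Sums involving these quantities are written explicitly.

\begin{quote}
{\it Proposition 3}: Suppose that $d\kappa=0$ and $\Delta\ne0$ at $p$. Then, in a neighborhood of $p$ in $\Sigma$,
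\begin{equation}\label{pde}
\partial_A\big(M^{AC}\partial_C\kappa\big)=0
\end{equation}
for a smooth matrix $M$, not necessarily symmetric, whose value at $p$ is
\begin{equation}\label{M}
M^{AC}(p)=\frac1{u_A^2}\left[\tk L_A\delta_{AC}+\Big(Q_C+\frac{L_C(L_A-L_C)}{2u_C^2}\Big)K_{AC}\right].
\end{equation}

{\it Proof 3}: Let $\cF_{\mu\nu}=\partial_\mu f_{v\nu}-\partial_\nu f_{v\mu}$, with indices raised by $f$. Since $\chi$ is a Killing vector of $f$,
\begin{equation}\label{komar}
\partial_\nu\big(\sqrt{-f}\,\cF^{\mu\nu}\big)=2\sqrt{-f}\,R(f)^\mu{}_v .
\end{equation}
By (\ref{ricf}) and (\ref{J}), $R(f)^r{}_v=c_2J^r=0$ on $H$. Nothing depends on $v$, so
\begin{equation}\label{div}
\partial_A\big(\sqrt{-f}\,\cF^{rA}\big)=0\qquad\text{on }H.
\end{equation}
We show in two steps that this is (\ref{pde}). All functions below are restricted to a neighborhood of $p$ in $\Sigma$.

The first step is to express $N$ and $f_{vA}$ in terms of $b$. Since
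$w(x)=w(a)+w'(a)(x-a)+(x-a)^2w[a,a,x]$, the equation $g(\chi,J)=0$ reads
\[
w'(a)\,\sigma+g\big(z,w[a,a,S]\,z\big)=0 .
\]
The terms containing $\sigma$ add up to $\sigma$ times a smooth function that equals $P_0\ne0$ at $p$. Dividing by this function and using (\ref{dd}), we find
\[
\sigma=C_{AB}s^As^B,\qquad C_{AB}(p)=\frac{\beta_2+\beta_3u_{A'}}{P_0}\,\delta_{AB},
\]
with $C_{AB}$ smooth. The first equation in (\ref{JN}) then gives $b^A=E^A{}_Bs^B$, where $E$ is smooth and $E(p)={\rm diag}(w[a,u_A])={\rm diag}(P_A)$ is invertible. Moreover $N=2a\sigma+\gamma_{AB}s^As^B$ and $f_{vA}=g(\partial_A,(S+a)z)$. Eliminating $s$, we obtain the exact relations
\begin{equation}\label{Nb}
N={\cal Q}_{AB}\,b^Ab^B,\qquad f_{vA}={\cal L}_{AB}\,b^B,
\end{equation}
where ${\cal Q}$ and ${\cal L}$ are smooth and equal ${\rm diag}(Q_A)$ and ${\rm diag}(L_A)$ at $p$. Since $\partial_Ab^B=K_{AB}$ at $p$, it follows that
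\begin{equation}\label{curl}
\cF_{CB}(p)=(L_B-L_C)K_{BC}.
\end{equation}

The second step is to raise the indices of $\cF$. Write $\simeq$ for equality up to terms $X_Cb^C$ with $X_C$ smooth and zero at $p$. By (\ref{Nb}),
\[
N\simeq0,\qquad \partial_BN\simeq2\sum_CQ_CK_{BC}\,b^C,\qquad f_{vA}\simeq L_Ab^A .
\]
The identity $Nf^{v\nu}+f_{vr}f^{r\nu}+f_{vB}f^{B\nu}=\delta_v^\nu$, with $f_{vr}(p)=a^2$, gives
\[
f^{rA}\simeq-a^{-2}f^{AB}f_{vB},\qquad f^{rr}\simeq0,\qquad f^{rv}(p)=a^{-2}.
\]
Also $f^{AB}(p)=u_A^{-2}\delta_{AB}$, by the triangular form of $S$. Using $\cF_{v\nu}=-\partial_\nu N$, and (\ref{dN}) for $\partial_rN$, we get
\begin{align*}
\cF^{rA}&\simeq-f^{rv}\big(f^{AB}\partial_BN+f^{Ar}\partial_rN\big)+f^{rC}f^{AB}\cF_{CB}\\
&\simeq-a^{-2}f^{AB}\big(\partial_BN+2\tk f_{vB}+f^{CD}f_{vD}\cF_{CB}\big)\\
&\simeq-2a^{-2}\sum_CM^{AC}(p)\,b^C .
\end{align*}
Hence $\sqrt{-f}\,\cF^{rA}$ is a nonzero constant times $M^{AC}\partial_C\kappa$, for a smooth $M$ with the value (\ref{M}) at $p$.
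\end{quote}

\subsection{Coincidence of the horizons}

The matrix $M$ involves second derivatives of $\kappa$, and away from $p$ it involves transverse derivatives of $f$ over which we have no control. Equation (\ref{pde}) thus need not be elliptic everywhere. It is enough, however, to prove that it is elliptic where $\kappa$ is largest.

\begin{quote}
{\it Proposition 4}: Suppose that at each point of $H$ the couplings $\beta_1,\beta_2,\beta_3$ are nonnegative and not all zero. Suppose also that at least one of the following holds:
\begin{itemize}
\item[(a)] $\beta_3=0$ on $H$.
\item[(b)] At each point of $H$, $|\lambda_i|\le3|\lambda_j|$ for all $i,j$.
\item[(c)] $f$ has constant curvature.
\item[(d)] The solution is axisymmetric. More precisely, the metrics share a second Killing vector $\phi$ that commutes with $\chi$ and is tangent to $H$, and whose projection to $\Sigma$ vanishes somewhere but not everywhere.
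\end{itemize}
Then $H$ is a common horizon, and $\kappa_f=\kappa$ is constant.\\

{\it Proof 4}: Any two eigenvalues of $S$ either include a positive one or are complex conjugates. In both cases ${\rm Re}\,P(\lambda_k,\lambda_l)>0$, so $\Delta\ne0$ on $H$. By Proposition 2 it suffices to show that $\kappa$ is constant. If $\kappa\equiv0$ we are done. Otherwise, reversing the signs of $v$ and $r$ if necessary, we may assume that the maximum of $\kappa$ on $\Sigma$ is positive.

Let $p$ be any point where the maximum is attained. There $P_0,P_A,L_A,Q_A$ are positive, $K$ is positive semidefinite, and
\[
\tk=\kappa+\frac{\tr K}{aP_0}>0 .
\]
At $p$, Eq.~(\ref{pde}) says that $\sum_{A,C}M^{AC}K_{AC}=0$, that is,
\begin{equation}\label{ray}
\tk\sum_A\frac{L_AK_{AA}}{u_A^2}+\sum_{A,C}\frac{Q_CK_{AC}^2}{u_A^2}
=\frac{(L_1-L_2)^2K_{12}^2}{2u_1^2u_2^2}.
\end{equation}
We show below that in each of the four cases the right hand side is no larger than the second sum. The first sum must then vanish, so $K=0$ and $M(p)=\kappa\,{\rm diag}(L_A/u_A^2)$. This is positive definite, so near $p$ Eq.~(\ref{pde}) is a uniformly elliptic linear equation for $\kappa$, with bounded coefficients and no zeroth order term. By Hopf's strong maximum principle (Theorem 3.5 of Ref.~\cite{GT}), a solution of such an equation on a connected domain is constant if it has an interior maximum. The set on which $\kappa$ is maximal is thus open as well as closed, so it is all of $\Sigma$.

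For cases (a) and (b), order the eigenvalues so that $u_1\ge u_2$, and put $\eta=P_1/P_2=P(a,u_2)/P(a,u_1)$. As a function of $u$, $P(a,u)$ is nondecreasing and $P(a,u)/u$ is nonincreasing. Hence $u_2/u_1\le\eta\le1$, and
\begin{equation}\label{L12}
0\le P_1(L_1-L_2)=u_1-\eta u_2+a(1-\eta).
\end{equation}

{\it Case} (a). Let $\theta=a\beta_2/P_2$, which lies in $[0,1]$. Then $a(1-\eta)=\theta(u_1-u_2)$, so $P_1(L_1-L_2)\le u_1(1+\theta)$. Since $P_0\le2P_2$,
\[
\tfrac12(1+\theta)^2\le1+\theta\le1+2a\beta_2/P_0=P_1^2Q_1 .
\]
Thus $\frac12(L_1-L_2)^2\le u_1^2Q_1$. The right hand side of (\ref{ray}) is then bounded by the single term $Q_1K_{12}^2/u_2^2$ of the second sum.

{\it Case} (b). We have $Q_A\ge P_A^{-2}$ and $K_{11}K_{22}\ge K_{12}^2$. Applying the inequality of arithmetic and geometric means to the two diagonal terms gives
\[
\sum_{A,C}\frac{Q_CK_{AC}^2}{u_A^2}\ge\frac{(u_1+\eta u_2)^2}{P_1^2}\,\frac{K_{12}^2}{u_1^2u_2^2}.
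\]
It therefore suffices to bound (\ref{L12}) by $\sqrt2\,(u_1+\eta u_2)$, that is, to show
\[
a(1-\eta)\le(\sqrt2-1)\,u_1+(\sqrt2+1)\,\eta u_2 .
\]
The right side is at least $2\sqrt{\eta u_1u_2}\ge2u_2$, and the left side is at most $u_2(a/u_2-a/u_1)$. So we need only $a/u_2-a/u_1\le2$. If $a\ge u_1$ this follows from $a/u_2\le3$, and if $a<u_1$ it follows from $u_1/u_2\le3$.

{\it Case} (c). With $\tilde\nabla$ the connection of $f$, Killing's equation implies
\[
\tilde\nabla_\mu\tilde\nabla_\nu N=\tfrac12f^{\rho\tau}\cF_{\mu\rho}\cF_{\nu\tau}-2R(f)_{\mu v\nu v}.
\]
Take the $12$ component at $p$. The curvature term is proportional to $f_{12}N-f_{v1}f_{v2}=0$. The quadratic term vanishes too, because $\cF_{Av}$, $f^{rr}$, $f^{rA}$ and $f^{12}$ all vanish at $p$. By (\ref{dN}) the left side is $\partial_1\partial_2N+\tk(\partial_1f_{v2}+\partial_2f_{v1})$. With (\ref{Nb}) we conclude that
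\[
K_{12}\,\big[\,2Q_1K_{11}+2Q_2K_{22}+\tk(L_1+L_2)\,\big]=0 .
\]
The bracket is positive, so $K_{12}=0$.

{\it Case} (d). The projection $\phi^A$ is a nontrivial Killing field of $\gamma$ that preserves $\kappa$. If it vanishes at $p$, it generates the rotations of $T_p\Sigma$. Then $K$ is isotropic and $K_{12}=0$.

Suppose it does not vanish at $p$. Let $\tilde\chi=f(\chi,\cdot)$ and $\tilde\phi=f(\phi,\cdot)$, and let $\omega$ be the scalar $f$-dual to $\tilde\chi\wedge\tilde\phi\wedge d\tilde\phi$. The identity behind the circularity theorem (Sec.~7.1 of Ref.~\cite{Wald}) states that $d\omega$ is a constant multiple of $\epsilon_f(\chi,\phi,R(f)\phi,\cdot)$. On $H$ we have $g(\chi,w(S)\phi)=g(J,\phi)=-\phi^A\partial_A\kappa=0$, so by (\ref{ricf}) the vector $R(f)\phi$ is tangent to $H$. Hence $\omega$ is constant on $H$. It vanishes where $\phi^A=0$, and so everywhere on $H$.

At $p$ we have $\tilde\chi=a^2dr$, so $\tilde\phi\wedge d\tilde\phi$ vanishes on $T_pH$. Evaluate this form on $(\chi,\phi,X)$ with $X\in T_pH$. Invariance under the two flows gives
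\[
d\tilde\phi(\chi,X)=-X\big(f(\chi,\phi)\big)=\cF(\phi,X),\qquad d\tilde\phi(\chi,\phi)=0 ,
\]
and $f(\chi,\phi)=0$ at $p$. We are left with $f(\phi,\phi)\,\cF(\phi,X)=0$. At $p$, $f(\phi,\phi)=\sum_Au_A^2(\phi^A)^2>0$ and $\cF(\chi,X)=-X(N)=0$. Thus $\phi^A\cF_{AB}=0$, which forces $\cF_{12}=0$. By (\ref{curl}), the right hand side of (\ref{ray}) vanishes.
\end{quote}

For couplings of arbitrary sign, the same equation shows that a common horizon cannot be split by a small deformation.

\begin{quote}
{\it Proposition 5}: For any potential, suppose that a solution has a common horizon on which $\kappa\ne0$, $\Delta\ne0$ and $P_1P_2>0$. Then every solution whose horizon data are close enough to these ($\gamma$ and $S$ in $C^0$, and $\kappa$ in $C^2$) has a common horizon, with $\kappa_f=\kappa$ constant.\\

{\it Proof 5}: Take $\kappa>0$. At a maximum of $\kappa$ in a nearby solution, $\Delta\ne0$, the coefficients in (\ref{ray}) are uniformly bounded, and $\kappa L_1/u_1^2$ and $\kappa L_2/u_2^2$ have the same sign and are bounded away from zero. Since $K$ is semidefinite, (\ref{ray}) gives $\tr K\le C\,(\tr K)^2$ with a uniform constant $C$. The original surface gravity is constant by Proposition 2, so $\tr K<1/C$ for sufficiently close data. Then $K=0$, $M(p)$ is definite, and we conclude as in Proof 4.
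\end{quote}

Finally we turn to the assumption that $\chi$ is a Killing vector of $f$. Torsello {\it et al.}~\cite{TKHM} noted that in vacuum the mass term inherits the symmetries of $g$, and they gave solutions in which $f$ does not. For a range of couplings this cannot happen.

\begin{quote}
{\it Proposition 6}: Consider a ghost-free theory in which $\beta_1,\beta_2,\beta_3$ are nonnegative and not all zero, and $2\beta_2^2\ge\beta_1\beta_3$. Then every Killing vector $\xi$ of $g$ that preserves $T^\mu{}_\nu$ is a Killing vector of $f$.\\

{\it Proof 6}: By (\ref{geq}), the Lie derivative of $w(S)$ along $\xi$ vanishes. If the polynomial map $S\mapsto w(S)$ on $4\times4$ matrices has nonzero Jacobian, the chain rule shows that $S$, and hence $f=gS^2$, is invariant too.

Write $P_{kl}=P(\lambda_k,\lambda_l)$. At a diagonal $S$, the derivative of the map multiplies the off-diagonal entry $ij$ by $P_{kl}$. On the diagonal entries it acts by the matrix with zero diagonal and $ij$ entry $-P_{kl}$. Set $A_1=P_{12}P_{34}$, $A_2=P_{13}P_{24}$, $A_3=P_{14}P_{23}$, and $B_1=A_2+A_3-A_1$ and cyclically. The Jacobian is
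\[
\Delta^2\Big(\sum_iA_i^2-2\sum_{i<j}A_iA_j\Big)=-\Delta^2\,(B_1B_2+B_2B_3+B_3B_1).
\]
By conjugation invariance and continuity this formula holds for every $S$, and $\Delta\ne0$ as in Proof 4. With $y=\lambda_1\lambda_2+\lambda_3\lambda_4$, expansion gives
\begin{align*}
B_1={}&\beta_1^2+\beta_1\beta_2e_1+\beta_2\beta_3e_3+\beta_3^2e_4\\
&+\beta_1\beta_3(\lambda_1+\lambda_2)(\lambda_3+\lambda_4)+(2\beta_2^2-\beta_1\beta_3)\,y .
\end{align*}
If the eigenvalues are real, then $B_1>0$, and likewise $B_2,B_3>0$. If $\lambda_2=\bar\lambda_1$ is not real, then still $B_1>0$ and $A_1>0$, while $B_3=\bar B_2$. In that case $B_1B_2+B_2B_3+B_3B_1=2A_1B_1+|B_2|^2>0$. Either way the Jacobian is nonzero.
\end{quote}

\section{Applications and examples}

We begin with the case of a nondynamical $f$, where a common horizon is usually impossible and the propositions become nonexistence results.

\subsection{Black holes in massive gravity}

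Let $f$ have constant curvature $k$, and let $\beta_1,\beta_2,\beta_3$ be nonnegative and not all zero. By Proposition 4(c), $H$ is a Killing horizon of $f$. The $f$-extrinsic curvature of $\Sigma$ along the null normal $\chi$ then vanishes, so the quadratic terms in the Gauss equation drop out, and the metric induced on $\Sigma$ by $f$ has curvature $k$. By the Gauss-Bonnet theorem, {\it for a flat or anti-de Sitter reference metric there is no regular Killing horizon of spherical topology.}

In Ref.~\cite{DJ} it was shown that the Vainshtein mechanism~\cite{Vainshtein} cannot recover a static spherical black hole with both metrics diagonal. For these couplings we see that off-diagonal terms, rotation and distortion do not help. In a ghost-free theory with $2\beta_2^2\ge\beta_1\beta_3$, such as the minimal model $\beta_2=\beta_3=0$, Proposition 6 shows that in vacuum time dependent St\"uckelberg fields do not help either. The physical metric itself must lack a Killing horizon, as in the time dependent black holes of Refs.~\cite{Rosen1,MG,Rosen2}.

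There are also consequences for arbitrary couplings. Let $f$ be flat, and suppose that $\chi=\partial_t+\Omega\,\partial_\varphi$ in its inertial cylindrical coordinates $(t,\varpi,\varphi,Z)$, as is appropriate for an isolated black hole. Then $N=-1+\Omega^2\varpi^2$, so wherever $N=0$ the covector $dN$ is nonzero and $f$-spacelike. This is incompatible with (\ref{dN}). Therefore {\it $\Delta$ vanishes at every critical point of $\kappa$.} The mass term thus degenerates somewhere on the horizon, and everywhere on it if the zeroth law holds. This extends to arbitrary Killing horizons a degeneracy that is known for the regular static spherical solutions, where it is associated with strong coupling~\cite{Rosen1}.

Suppose in addition that $\partial_\varphi$ is a Killing vector of $g$ whose axis meets $H$ at a point $p$. There $S$ commutes with the rotations. It therefore acts as a number $u>0$ on the plane of rotation, and it preserves the orthogonal timelike plane, which contains $\chi$. On the latter plane $w(S)=P(u,u)\,S+{\rm const}$, by (\ref{dd}). The equation $J^r=0$ becomes $P(u,u)\,g(\chi,S\chi)=0$. If the second factor vanished, $S\chi$ would be parallel to $\chi$ and $N$ would vanish, whereas $N=-1$ on the axis. Hence
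\begin{equation}\label{root}
\beta_1+2\beta_2u+\beta_3u^2=0 .
\end{equation}
Together with the example below, this shows that {\it ghost-free massive gravity has a vacuum horizon of this kind if and only if (\ref{root}) has a positive root.} In particular, rotation never enlarges the set of couplings for which such horizons exist.

\subsection{Examples with distinct horizons}

The known nondiagonal solutions of the ghost-free theories (see Refs.~\cite{Comelli,Volkov,TKHM,BB}) show that a condition on the couplings is needed in Proposition 4. Take
\begin{align*}
g&=-q\,dv^2+2\,dv\,d\rho+\rho^2d\Omega_2^2,\\
f&=u^2\big(-\tilde q\,dv^2+2\,dv\,d\rho+\rho^2d\Omega_2^2\big),
\end{align*}
with $u$ a positive root of (\ref{root}). Then $S-u=\frac u2(q-\tilde q)\,\partial_\rho\otimes dv$ has zero square, and $w'(u)=P(u,u)=0$. The mass term reduces to a cosmological constant $\Lambda=-w(u)$, so $q=1-2m/\rho-\Lambda\rho^2/3$ solves (\ref{geq}), and has a horizon for small $m>0$. In massive gravity we may take $\tilde q=1$, for which $f$ is flat and $\chi$ is a time translation. In bigravity $\tilde q$ is another Schwarzschild-(anti)-de Sitter function, with an independent mass. In general the horizons do not coincide, although $\kappa$ is constant. Here $\Delta=0$, so that hypothesis cannot be dropped from Proposition 2.

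Now consider the ghost-free theories with $\beta_3=0$ and a positive Fierz-Pauli mass squared about $f=g$, which means $\beta_1+2\beta_2>0$. If $\beta_1$ or $\beta_2$ is negative, (\ref{root}) has a positive root and the example applies. If neither is, Propositions 6 and 4(a) apply. For this family the answer is therefore complete: {\it every vacuum Killing horizon of $g$ with compact sections is a Killing horizon of $f$ if and only if $\beta_1\ge0$ and $\beta_2\ge0$.} No symmetry of $f$ is assumed in this statement.

\subsection{Black holes in bigravity}\label{bigr}

In bigravity our condition that $T^\mu{}_\nu\chi^\nu$ be parallel to $\chi^\mu$ follows from the dominant energy condition on the matter. Indeed, $R_{vv}=0$ together with (\ref{geq}) and (\ref{feq}) gives $\alpha^2\sqrt{-f}\,R(f)^r{}_v=\sqrt{\gamma}\,T_{vv}$ on $H$. By (\ref{komar}) the left side is a divergence on $\Sigma$, so it integrates to zero. Since $T_{vv}\ge0$, it follows that $T_{vv}=0$. The vector $T^\mu{}_\nu\chi^\nu$ is then causal or zero, and orthogonal to $\chi$, so it is parallel to $\chi$.

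The spherical hairy black holes of Refs.~\cite{Volkov,BCP,GV} have a common horizon and a single temperature. For nonnegative couplings, Proposition 4(d) shows that any axisymmetric rotating solution with a Killing horizon has these properties too, whether or not it is circular. The two metrics also have the same horizon angular velocity, since the same vector $\chi$ generates both horizons. For arbitrary couplings, Proposition 5 gives these conclusions near a nonextremal Kerr solution with $f=c^2g$ and nonzero Fierz-Pauli mass, because there every $P_{kl}$ equals $P(c,c)\ne0$.

In all these cases, if $\kappa\ne0$, the common bifurcation surface assumed in Proposition 3 of Ref.~\cite{DJ} exists automatically. To see this we use the Kruskal construction of R\'acz and Wald~\cite{RW}. Let $X=e^{\kappa v}$ and $Y=re^{-\kappa v}$, so that
\[
r=XY,\qquad r\,dv=\frac{Y\,dX}{\kappa},\qquad dv\,(dr-\kappa r\,dv)=\frac{dX\,dY}{\kappa}.
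\]
A common horizon with $\kappa_f=\kappa$ has $f_{vA}=O(r)$ and $f_{vv}=-2\kappa r f_{vr}+O(r^2)$. Thus $f$ is the sum of $2f_{vr}\,dv\,(dr-\kappa r\,dv)$ and a quadratic form in $r\,dv$, $dr$ and $dx^A$, with coefficients smooth in $(r,x^A)$. It therefore extends smoothly across $X=0$. It remains nondegenerate there, because $dv\wedge dr=dX\wedge dY/\kappa$. The same is true of $g$, and $\chi=\kappa(X\partial_X-Y\partial_Y)$ vanishes at $X=Y=0$.

Some cases remain open. For nonnegative couplings, Proposition 4 does not cover bigravity solutions that have $\beta_3>0$, no axial symmetry, and widely separated eigenvalues of $S$. For couplings of mixed sign we have not excluded horizons with $\Delta\ne0$ and nonconstant $\kappa$ that lie far from any common horizon. Lastly, we have assumed throughout that $H$ is a Killing horizon of $g$, and have not shown that every stationary event horizon in these theories is one.

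\begin{thebibliography}{99}

\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, ``Resummation of massive gravity,'' Phys.\ Rev.\ Lett.\ {\bf 106}, 231101 (2011), arXiv:1011.1232.

\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, ``Bimetric gravity from ghost-free massive gravity,'' JHEP {\bf 02}, 126 (2012), arXiv:1109.3515.

\bibitem{DJ} C.~Deffayet and T.~Jacobson, ``On horizon structure of bimetric spacetimes,'' Class.\ Quant.\ Grav.\ {\bf 29}, 065009 (2012), arXiv:1107.4978.

\bibitem{BGP} M.~Ba\~nados, A.~Gomberoff and M.~Pino, ``The bigravity black hole and its thermodynamics,'' Phys.\ Rev.\ D {\bf 84}, 104028 (2011).

\bibitem{TKM} F.~Torsello, M.~Kocic and E.~M\"ortsell, ``Classification and asymptotic structure of black holes in bimetric theory,'' arXiv:1703.07787.

\bibitem{Comelli} D.~Comelli, M.~Crisostomi, F.~Nesti and L.~Pilo, ``Spherically symmetric solutions in ghost-free massive gravity,'' Phys.\ Rev.\ D {\bf 85}, 024044 (2012), arXiv:1110.4967.

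\bibitem{Volkov} M.~S.~Volkov, ``Hairy black holes in the ghost-free bigravity theory,'' Phys.\ Rev.\ D {\bf 85}, 124043 (2012), arXiv:1202.6682.

\bibitem{Rosen1} R.~A.~Rosen, ``Non-singular black holes in massive gravity: time-dependent solutions,'' JHEP {\bf 10}, 206 (2017), arXiv:1702.06543.

\bibitem{BF} E.~Babichev and A.~Fabbri, ``Rotating black holes in massive gravity,'' Phys.\ Rev.\ D {\bf 90}, 084019 (2014), arXiv:1406.6096.

\bibitem{AHM} E.~Ay\'on-Beato, D.~Higuita-Borja and J.~A.~M\'endez-Zavaleta, ``Rotating (A)dS black holes in bigravity,'' Phys.\ Rev.\ D {\bf 93}, 024049 (2016), arXiv:1511.01108.

\bibitem{FR} L.~Fernandez-Sarmiento and R.~A.~Rosen, ``No-gos for Kerr-Schild solutions in massive gravity and bigravity,'' arXiv:2612.15666.

\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, ``The four laws of black hole mechanics,'' Commun.\ Math.\ Phys.\ {\bf 31}, 161 (1973).

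\bibitem{GS} R.~Ghosh and S.~Sarkar, ``How universal is the black hole zeroth law?,'' arXiv:2609.24648.

\bibitem{HK} S.~F.~Hassan and M.~Kocic, ``On the local structure of spacetime in ghost-free bimetric theory and massive gravity,'' JHEP {\bf 05}, 099 (2018), arXiv:1706.07806.

\bibitem{Wald} R.~M.~Wald, {\it General Relativity} (University of Chicago Press, 1984).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed.\ (Springer, 1983).

\bibitem{TKHM} F.~Torsello, M.~Kocic, M.~H\"og\aa s and E.~M\"ortsell, ``Spacetime symmetries and topology in bimetric relativity,'' arXiv:1710.06434.

\bibitem{Vainshtein} A.~I.~Vainshtein, ``To the problem of nonvanishing gravitation mass,'' Phys.\ Lett.\ B {\bf 39}, 393 (1972).

\bibitem{MG} M.~Mirbabayi and A.~Gruzinov, ``Black hole discharge in massive electrodynamics and black hole disappearance in massive gravity,'' Phys.\ Rev.\ D {\bf 88}, 064008 (2013), arXiv:1303.2665.

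\bibitem{Rosen2} R.~A.~Rosen, ``Black hole mechanics for massive gravitons,'' arXiv:1805.12135.

\bibitem{BB} E.~Babichev and R.~Brito, ``Black holes in massive gravity,'' Class.\ Quant.\ Grav.\ {\bf 32}, 154001 (2015), arXiv:1503.07529.

\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, ``Black holes with massive graviton hair,'' Phys.\ Rev.\ D {\bf 88}, 064006 (2013).

\bibitem{GV} R.~Gervalle and M.~S.~Volkov, ``Asymptotically flat hairy black holes in massive bigravity,'' arXiv:2008.13573.

\bibitem{RW} I.~R\'acz and R.~M.~Wald, Class.\ Quant.\ Grav.\ {\bf 9}, 2643 (1992); Class.\ Quant.\ Grav.\ {\bf 13}, 539 (1996), arXiv:gr-qc/9507055.

\end{thebibliography}

\end{document}
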